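\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\TV}{\|\mu\circ f^{-1}-\mu\circ g^{-1}\|_{\rm TV}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp total variation distance estimates]
{Sharp total variation distance estimates for polynomial mappings of log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the total variation distance between the images of a log-concave measure under two $\R^k$-valued polynomial mappings of degree $d$ by a power of the $L^2$-distance between the mappings. For $k=1$ we find the optimal order of the constant. For all $k$ we obtain the exponent $1/(k(d-1)+1)$. For $k,d\ge2$ the exponent cannot exceed $1/(k(d-1))$, and we show that this value is attained if $k=2$ or $d=2$. All bounds are dimension free.
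\end{abstract}

\maketitle

\noindent
Keywords: logarithmically concave measure, total variation distance, polynomial mapping, localization lemma

\noindent
AMS Subject Classification: 60E05, 60E15, 28C20, 26D05

\section{Introduction}

Davydov and Martynova \cite{DavM} observed that, for polynomials of degree $d$ in Gaussian variables, the total variation distance between the distributions is controlled by the $L^2$-distance raised to the power $1/d$. After the works \cite{NP}, \cite{BKZ}, \cite{Zel} on the Gaussian case, Kosov \cite{Kos} proved the following theorem. Here $\|\cdot\|_2$ is the norm in $L^2(\mu)$ and $\sigma_g^2$ is the variance of $g$.

\medskip
{\bf Theorem A.}
{\it For every $d\ge2$ there is $C(d)$ such that
$$
\sigma_g^{1/d}\TV\le C(d)\|f-g\|_2^{1/d}
$$
for all log-concave measures $\mu$ on $\R^n$ and all polynomials $f,g$ of degree $d$.}
\medskip

The growth of $C(d)$ is not determined there. In the special case where $f-g$ is constant, it was shown in \cite{Kos25} that one can take $C(d)=Cd$.

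Less is known for mappings $f,g\colon\R^n\to\R^k$. Let $Dg$ be the Jacobi matrix and let $\Delta_g=\det(Dg\,Dg^*)$ be the Malliavin determinant. Improving on \cite{BKZ}, Kosov and Zhukova \cite{KZ1} obtained the next bound.

\medskip
{\bf Theorem B.}
{\it Let $\mu$ be the standard Gaussian measure, let $f,g$ have degree at most $d$, $d\ge2$, and let $\E\Delta_g\ge a>0$, $\sigma_{g_i}\le b$. Then, for every $0<\alpha<1/(2k(d-1))$,
$$
\TV\le C(k,d,a,b,\alpha)\max_i\|f_i-g_i\|_2^{\alpha}.
$$}

In \cite{KZ2} the same authors treated all log-concave measures. They measure the nondegeneracy of $g$ by the covariance matrix $\Sigma(g)$ of the nonconstant monomials of degree at most $d^{k-1}$ in the standardized components of $g$.

\medskip
{\bf Theorem C.}
{\it Let $\mu$ be log-concave and let $f,g$ have degree at most $d$, $d\ge2$. Assume that $\sigma_{f_i},\sigma_{g_i}\in[a,b]$, $a>0$, and $\det\Sigma(f),\det\Sigma(g)\ge\eta>0$. Then
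$$
\TV\le C(k,d,a,b,\eta)\max_i\|f_i-g_i\|_2^{1/(k(d-1)+2)}.
$$
If $f-g$ is constant, the exponent can be replaced by $1/(k(d-1)+1)$.}
\medskip

The first assertion is proved in \cite{KZ2} with the smaller Kantorovich--Rubinstein distance on the right. It is remarked in \cite{KZ1} that the known obstructions to estimates of this type are all scalar-valued.

We prove three results. The first one (Theorem \ref{t-scalar}) is the sharp form of Theorem~A:
\begin{equation}\label{main1}
\sigma_g^{1/d}\TV\le Cd\,\|f-g\|_2^{1/d}
\end{equation}
with an absolute constant $C$. The factor $Cd$ cannot be replaced by a number less than $d/e$.

The second result extends Theorem A to mappings. Let $g\colon\R^n\to\R^k$ have degree at most $d$ and set $d_*:=kd^{k-1}$. We call $g$ {\it nondegenerate} if $\|p(g)\|_2>0$ for every nonzero polynomial $p$ of degree at most $d_*$ on $\R^k$. This holds whenever $\mu\circ g^{-1}$ is absolutely continuous. For such $g$ define $V(g)>0$ by
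\begin{equation}\label{defV}
\frac1{V(g)}:=\max\bigl\{\|(\det DP)(g)\|_2\colon\ \deg P_i\le d_*,\ \|P_i(g)\|_2\le1\bigr\},
\end{equation}
where $P=(P_1,\dots,P_k)$ runs over polynomial mappings of $\R^k$. Put
$$
\theta(g):=\frac{V(g)}{\sigma_{g_1}\cdots\sigma_{g_k}}\in(0,1],\qquad
\delta(f,g):=\max_i\frac{\|f_i-g_i\|_2}{\sigma_{g_i}}.
$$
Theorem \ref{t-vector} states that
\begin{equation}\label{main2}
\TV\le C\Bigl(\frac{\delta(f,g)}{\theta(g)}\Bigr)^{1/(m+1)},
\qquad m=\sum_{i=1}^k(\deg g_i-1),
\end{equation}
where $C$ depends only on $k$ and the degrees. No nondegeneracy of $f$ is assumed, and the degree of $f$ does not affect the exponent. For $k=1$ one has $\theta(g)=1$, so (\ref{main2}) contains Theorem~A. For every $k$ and $m$ the exponent is optimal. Since $m\le k(d-1)$ and the hypotheses of Theorems B and C bound $\theta(g)$ from below (Proposition~\ref{p-V}), inequality (\ref{main2}) improves the displayed estimates of both theorems.

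The third result (Theorem \ref{t-sharp} and Example \ref{ex3}) concerns the class of all mappings of degree at most $d$, where $k,d\ge2$. We show that no exponent greater than $1/(k(d-1))$ is possible, and that
\begin{equation}\label{main3}
\TV\le C\theta(g)^{-L}\delta(f,g)^{1/(k(d-1))}\quad\text{if $k=2$ or $d=2$}.
\end{equation}
Thus the optimal exponent is $1/(2d-2)$ for pairs of polynomials and $1/k$ for quadratic mappings. This is new even for constant $f-g$: it gives the exact order of Nikolskii--Besov smoothness of the densities in these classes, which is larger than the order in Theorem~C. For $k,d\ge3$ we do not determine the optimal exponent in this class, and only place it between $1/(k(d-1)+1)$ and $1/(k(d-1))$.

As in \cite{Kos}, we first work in a fixed dimension and then use the localization lemma. The idea of carrying the nondegeneracy through localization by means of finitely many moments of $g$ and a compactness argument is due to \cite{KZ2}. The parameter $V(g)$ makes this step quantitative. The proof of (\ref{main3}) rests on a rigidity property of mappings whose Jacobian is close to a power of an affine function.

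\section{Preliminaries}

A Borel probability measure $\mu$ on $\R^n$ is log-concave if it has a density $e^{-W}$ on some affine subspace, where $W$ is a convex function with values in $(-\infty,+\infty]$ (see \cite{Bor}). It is isotropic if it has mean zero and identity covariance matrix. We write $\E h=\int h\,d\mu$, $\|h\|_q=(\E|h|^q)^{1/q}$, and $\|h\|_0=\exp\E\ln|h|$. For a signed measure $\nu$ on $\R^k$,
$$
\|\nu\|_{\rm TV}:=\sup\Bigl\{\int\varphi\,d\nu\colon\ \varphi\in C_0^\infty(\R^k),\ |\varphi|\le1\Bigr\}.
$$
Lebesgue measure is denoted by $\lambda$, and for a bounded measurable set $K\subset\R^n$ we put
$$
T_K(f,g):=\|\lambda|_K\circ f^{-1}-\lambda|_K\circ g^{-1}\|_{\rm TV}.
$$

Let $\Pol_d(\R^n)$ be the space of polynomials of degree at most $d$ and let $B$ be the closed Euclidean unit ball. For a polynomial $p$, let $\|p\|:=\max_B|p|$ and let $[p]$ be the sum of the absolute values of its coefficients. For $g=(g_1,\dots,g_k)$ put $\omega_g:={\rm d}g_1\wedge\dots\wedge{\rm d}g_k$. The norm $\|\omega\|$ of a polynomial differential form is the largest of the norms of its coefficients. Thus $\|\omega_g\|$ is the largest norm of a $k\times k$ minor of $Dg$. Unless stated otherwise, positive constants $c,C,C_1,\dots$ in lemmas and proofs may depend on $n$, $k$ and the degrees.

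The maximum in (\ref{defV}) is finite and positive. It is a continuous function of the moments of $g$ of order at most $2kd_*$, as one sees by expanding $P_i$ in the orthonormal polynomials of $\mu\circ g^{-1}$. Also, $V(Ag+b)=|\det A|\,V(g)$ for every invertible matrix $A$.

We will use the following known results.

\begin{theorem}[\cite{CW}, \cite{NSV}, \cite{Bob}]\label{t-CW}
There is an absolute constant $C$ such that, for every log-concave $\mu$, every $p\in\Pol_d(\R^n)$ with $d\ge1$, and all $t>0$, $q\ge1$,
$$
\|p\|_2^{1/d}\mu(|p|\le t)\le Cd\,t^{1/d},\qquad \|p\|_q\le(Cqd)^d\|p\|_0.
$$
\end{theorem}

Next come the inequalities of Chebyshev, Markov (see \cite{Kel}) and Remez (see \cite{BG}), and the sublevel set estimate (see \cite{CCW}).

\begin{theorem}\label{t-pol}
Let $p\in\Pol_d(\R^n)$, $p\ne0$, $d\ge1$. Then $|p(x)|\le(2|x|)^d\|p\|$ for $|x|\ge1$, $\|\partial_jp\|\le d^2\|p\|$, and
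\begin{equation}\label{remez}
\lambda(x\in B\colon|p(x)|\le\varepsilon\|p\|)\le4n\lambda(B)\varepsilon^{1/d}.
\end{equation}
If a smooth function $h$ satisfies $|h^{(j)}|\ge1$ on an interval $I$, where $j\ge1$, then $\lambda(t\in I\colon|h(t)|\le\varepsilon)\le C(j)\varepsilon^{1/j}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.14]{LV}, \cite[Corollary 2.4]{Kl}}]\label{t-dens}
There are $c_0\in(0,1)$ and $C_0$, depending only on $n$, such that the density $\rho$ of any isotropic log-concave measure on $\R^n$ satisfies $\rho\ge c_0$ on $c_0B$ and $\rho(x)\le C_0e^{-c_0|x|}$ everywhere.
\end{theorem}

We record two consequences for isotropic log-concave $\mu$. First,
\begin{equation}\label{norms}
C(n)^{-d}\|p\|\le\|p\|_2\le(C(n)d)^d\|p\|,\qquad p\in\Pol_d(\R^n),\ d\ge1.
\end{equation}
Indeed, by (\ref{remez}) one has $|p|\ge C(n)^{-d}\|p\|$ on half of the ball $c_0B$, and the upper bound follows by integrating the first inequality of Theorem \ref{t-pol}. Second, the sets $K_s:=\{\rho>s\}$ are convex and
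\begin{equation}\label{layers}
\TV\le\int_0^{C_0}T_{K_s}(f,g)\,ds,\qquad K_s\subset R_sB,
\end{equation}
where $R_s:=1+c_0^{-1}\ln(C_0/s)$. Every power of $R_s$ is integrable on $(0,C_0)$.

The next statement is the localization lemma of Fradelizi and Gu\'edon, applied to the $2p$ constraints $\pm(F_i-\E F_i)$ and a linear functional.

\begin{theorem}[\cite{FG}, see also \cite{Kos}]\label{t-loc}
Let $\mu$ be a compactly supported log-concave measure on $\R^n$ and let $F,F_1,\dots,F_p$ be continuous functions. There is a compactly supported log-concave measure $\nu$, concentrated on an affine subspace of dimension at most $2p$, such that
$$
\int F\,d\nu\ge\int F\,d\mu,\qquad \int F_i\,d\nu=\int F_i\,d\mu,\quad i=1,\dots,p.
$$
\end{theorem}

In Section 4 we also need the Tarski--Seidenberg theorem and two standard facts (see \cite[Chapter 2]{BCR}). The sets in a semialgebraic family of subsets of $\R$ consist of a bounded number of intervals (points count as intervals). A semialgebraic function of one variable grows at most polynomially at infinity.

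\section{Total variation distance estimates}

Let $f,g\colon\R^n\to\R^k$, $n\ge k$, be polynomial mappings of degree at most $r$. For $t\in[0,1]$ set
$$
A_t:=\bigl(\partial_j(g_i+t(f_i-g_i))\bigr)_{i,j\le k},\qquad v_t:=A_t^{-1}(f-g).
$$
Our first lemma bounds $T_K(f,g)$ by the size of the field $v_t$ alone, without its derivatives.

\begin{lemma}\label{l-field}
Let $G\subset K$ be bounded measurable sets such that every line parallel to a coordinate axis meets $G$ in at most $\ell$ intervals. Assume that on $[0,1]\times G$ the function $|\det A_t|$ is bounded away from zero and $|v_{t,j}|\le b_j$, where $b_j\ge0$ is a measurable function of the variables $x_i$, $i\ne j$. Then
$$
T_K(f,g)\le2\lambda(K\setminus G)+6kr\ell\sum_{j=1}^k\int_{\R^{n-1}}b_j.
$$
\end{lemma}

\begin{proof}
Let $\varphi\in C_0^\infty(\R^k)$, $|\varphi|\le1$, and $\psi_t:=\varphi(g+t(f-g))$. On $G$ we have $\partial_t\psi_t=\sum_jv_{t,j}\partial_j\psi_t$. Hence
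$$
\int_K(\varphi(f)-\varphi(g))\,dx\le2\lambda(K\setminus G)+\sum_{j=1}^k\int_0^1\int_Gv_{t,j}\,\partial_j\psi_t\,dx\,dt.
$$
Let $I$ be one of the intervals cut from $G$ by a line parallel to the $j$th axis. On $I$ the function $v_{t,j}$ is a ratio of polynomials of degree at most $kr$. It has at most $2kr$ intervals of monotonicity, so its variation is at most $4krb_j$. Integration by parts gives $|\int_Iv_{t,j}\partial_j\psi_t\,dx_j|\le(2+4kr)b_j$. It remains to sum over $I$ and integrate in the other variables.
\end{proof}

Now fix integers $1\le d_1,\dots,d_k\le d\le r$ and put $m:=\sum_i(d_i-1)$. In the next three lemmas $\deg g_i\le d_i$ and $\deg f_i\le r$. We consider the following conditions, where $\delta,\theta>0$:
\begin{equation}\label{local}
K\subset B\ \text{is convex},\quad\|g_i\|\le1,\quad\|f_i-g_i\|\le\delta,\quad\|\omega_g\|\ge\theta.
\end{equation}
They imply $\theta\le C$ and $T_K(f,g)\le C$, so in the estimates below we may assume $\delta\le1$.

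\begin{lemma}\label{l-local}
Under conditions {\rm(\ref{local})} one has $T_K(f,g)\le C(\delta/\theta)^{1/(m+1)}$.
\end{lemma}

\begin{proof}
After renumbering the variables, $J:=\det A_0$ satisfies $\|J\|\ge\theta$. We claim that for every $\varepsilon>0$
\begin{equation}\label{cut}
T_K(f,g)\le2\lambda(x\in B\colon|J(x)|\le\varepsilon)+C\delta/\varepsilon.
\end{equation}
On $B$ we have $|\det A_t-J|\le C_1\delta$ and $|(\adj A_t)(f-g)|\le C_1\delta$. If $\varepsilon<2C_1\delta$, then (\ref{cut}) is trivial. Otherwise, on $G:=K\cap\{|J|>\varepsilon\}$ we have $|\det A_t|\ge\varepsilon/2$ and $|v_t|\le2C_1\delta/\varepsilon$, and Lemma \ref{l-field} gives (\ref{cut}).

The degree of $J$ is at most $m$. If $m\ge1$, we use (\ref{remez}) and take $\varepsilon=\theta(\delta/\theta)^{m/(m+1)}$. If $m=0$, we take $\varepsilon=\theta/2$.
\end{proof}

The next lemma links $\omega_g$ with the distribution of $g$. It uses a dimension count of the kind that is classical in the construction of annihilating polynomials.

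\begin{lemma}\label{l-V}
Let $\mu$ be an isotropic log-concave measure on $\R^n$, $n\ge1$, and let $g$ be nondegenerate. Then $n\ge k$ and $\|\omega_g\|\ge cV(g)$.
\end{lemma}

\begin{proof}
Put $N:=\binom{d_*+k}{k}$. We first show that every $N$-dimensional subspace $E\subset\Pol_{dd_*}(\R^n)$ contains $h_1,\dots,h_k$ with $\omega_h\ne0$. Suppose not. Then the mapping $H\colon\R^n\to\R^N$ formed by a basis of $E$ has maximal rank $j\le k-1$. Let this rank be attained at $x_0$, and take a $j$-dimensional affine subspace $S\ni x_0$ such that $H|_S$ has rank $j$ at $x_0$. By the constant rank theorem, $H(S)$ contains the image of a neighborhood of $x_0$ in $\R^n$. So an element of $E$ vanishing on $S$ vanishes identically, whence
$$
N\le\binom{dd_*+k-1}{k-1}\le d^{k-1}\binom{d_*+k-1}{k-1}=\frac{d^{k-1}}{d^{k-1}+1}\,N.
$$
This is a contradiction.

The function $E\mapsto\max\{\|\omega_h\|\colon h_i\in E,\ \|h_i\|\le1\}$ is therefore positive and continuous on a compact Grassmannian. Hence it is at least some $c>0$. By nondegeneracy, the space $\{p(g)\colon p\in\Pol_{d_*}(\R^k)\}$ has dimension $N$. Thus $n\ge k$, and there is $h=P(g)$ with $\deg P_i\le d_*$, $\|h_i\|\le1$, and $\|\omega_h\|\ge c$. Since $\omega_h=(\det DP)(g)\,\omega_g$, we get from (\ref{norms}) and (\ref{defV})
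$$
c\le C\|(\det DP)(g)\|_2\|\omega_g\|\le C\frac{\|\omega_g\|}{V(g)}\prod_{i=1}^k\|h_i\|_2\le C_1\frac{\|\omega_g\|}{V(g)}.
$$
\end{proof}

We can now pass from estimates on the ball to dimension-free estimates.

\begin{lemma}\label{l-transfer}
Let $\alpha>0$, $L\ge0$. Assume that in every dimension $n\ge k$ conditions {\rm(\ref{local})} imply $T_K(f,g)\le C(n)\theta^{-L}\delta^\alpha$. Then there is a constant $C$ independent of $n$ such that, for every log-concave $\mu$, every nondegenerate $g$, and every $f$,
\begin{equation}\label{transfer}
\TV\le C\theta(g)^{-L}\delta(f,g)^\alpha.
\end{equation}
\end{lemma}

\begin{proof}
First we allow the constant to depend on $n$ and assume that $\mu$ is isotropic. Applying the same affine change to $f_i$ and $g_i$, we can assume that $\E g_i=0$ and $\sigma_{g_i}=1$. By (\ref{norms}) and Lemma \ref{l-V},
$$
\|g_i\|\le C,\qquad\|f_i-g_i\|\le C\delta(f,g),\qquad\|\omega_g\|\ge c\theta(g).
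$$
Let $R=R_s$. By Theorem \ref{t-pol}, the set $R^{-1}K_s$ and the mappings $f(Rx)/(C_1R^d)$, $g(Rx)/(C_1R^d)$ satisfy (\ref{local}) with $\delta=CR^r\delta(f,g)$ and $\theta=cR^{-kd}\theta(g)$. Hence
$$
T_{K_s}(f,g)\le CR_s^{n+kdL+r\alpha}\theta(g)^{-L}\delta(f,g)^\alpha,
$$
and (\ref{transfer}) follows from (\ref{layers}). Any log-concave measure other than a point mass is isotropic in suitable affine coordinates on the affine hull of its support. So (\ref{transfer}) holds with a constant depending on the dimension of this hull in place of $n$.

Now let $\mu$ have compact support in $\R^n$ with $n$ arbitrary, and let $\varphi\in C_0^\infty(\R^k)$, $|\varphi|\le1$. Apply Theorem \ref{t-loc} to $F=\varphi(f)-\varphi(g)$, taking as constraints the functions $(f_i-g_i)^2$ and all monomials in $g_1,\dots,g_k$ of degree at most $2kd_*$. Their number does not depend on $n$. With respect to the resulting measure $\nu$, the mapping $g$ is still nondegenerate, and $\theta(g)$, $\delta(f,g)$ are unchanged. By the first part of the proof,
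$$
\int F\,d\mu\le\int F\,d\nu\le C\theta(g)^{-L}\delta(f,g)^\alpha
$$
with $C$ independent of $n$. For a general $\mu$ we apply this to its normalized restrictions to large balls and use the continuity of $V(g)$ as a function of the moments.
\end{proof}

Lemmas \ref{l-local} and \ref{l-transfer}, with $\alpha=L=1/(m+1)$, prove the following theorem.

\begin{theorem}\label{t-vector}
Let $1\le d_1,\dots,d_k\le d\le r$ and $m=\sum_i(d_i-1)$. Let $\mu$ be a log-concave measure on $\R^n$ and let $f,g\colon\R^n\to\R^k$ be polynomial mappings with $\deg g_i\le d_i$, $\deg f_i\le r$. If $g$ is nondegenerate, then
$$
\TV\le C(k,r)\Bigl(\frac{\delta(f,g)}{\theta(g)}\Bigr)^{1/(m+1)},
$$
where $C(k,r)$ depends only on $k$ and $r$.
\end{theorem}

For $k=1$ the same argument allows us to follow the dependence on the degree.

\begin{theorem}\label{t-scalar}
There is an absolute constant $C$ such that, for all $n,d\ge1$, every log-concave measure $\mu$ on $\R^n$, and all $f,g\in\Pol_d(\R^n)$,
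$$
\sigma_g^{1/d}\TV\le Cd\,\|f-g\|_2^{1/d}.
$$
\end{theorem}

\begin{proof}
The case $d=1$ is contained in Theorem \ref{t-vector}. Let $d\ge2$, $\sigma_g>0$, and $f\ne g$. In this proof the constants depend only on $n$.

Put $a:=\|g-g(0)\|$ and $b:=\|f-g\|$. We claim that for convex $K\subset B$
\begin{equation}\label{scal}
T_K(f,g)\le C(b/a)^{1/d}.
\end{equation}
Let $\eta:=(d^2b/a)^{1/d}\le3(b/a)^{1/d}$. We can assume that $\eta\le1$ and $\|\partial_1g\|\ge a/\sqrt n$. Set $G:=K\cap\{|\partial_1g|>2a\eta^{d-1}\}$. By (\ref{remez}), $\lambda(K\setminus G)\le C\eta$. Since $\|\partial_1(f-g)\|\le d^2b\le a\eta^{d-1}$, on $G$ we have
$$
|A_t|\ge a\eta^{d-1},\qquad |v_t|\le\frac{b}{a\eta^{d-1}}=\frac{\eta}{d^2}.
$$
Lemma \ref{l-field} with $r=\ell=d$ gives (\ref{scal}).

Let $\mu$ be isotropic. By (\ref{norms}), $\sigma_g\le\|g-g(0)\|_2\le(Cd)^da$ and $b\le C^d\|f-g\|_2$. The dilation $x\mapsto R_sx$ does not decrease $a$ and multiplies $b$ by at most $(2R_s)^d$. So (\ref{scal}) yields
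$$
T_{K_s}(f,g)\le CR_s^{n+1}d\,\bigl(\|f-g\|_2/\sigma_g\bigr)^{1/d},
$$
and (\ref{layers}) gives the theorem with $C=C(n)$. We finish as in Lemma \ref{l-transfer}, using the three constraints $g$, $g^2$, $(f-g)^2$. They reduce the problem to $n\le6$, so the constant is absolute.
\end{proof}

Let us compare $V(g)$ with more familiar quantities.

\begin{proposition}\label{p-V}
Let $\mu$ be log-concave and let $g$ be a nondegenerate mapping of degree at most $d$. Then
$$
V(g)\ge c(k,d)\inf\{\lambda(A)\colon\mu(g\in A)\ge1/2\}.
$$
If $\mu$ is the standard Gaussian measure, then also $V(g)\ge c(k,d)(\E\Delta_g)^{1/2}$.
\end{proposition}

\begin{proof}
Let $P$ attain the maximum in (\ref{defV}) and let
$$
A:=\{y\colon\ \max_i|P_i(y)|\le2\sqrt k,\ |\det DP(y)|\ge c/V(g)\}.
$$
By Chebyshev's inequality and Theorem \ref{t-CW}, $\mu(g\in A)\ge1/2$ if $c=c(k,d)$ is small. By B\'ezout's theorem, $P$ takes each value at most $d_*^k$ times on $A$. The area formula gives $c\lambda(A)/V(g)\le d_*^k(4\sqrt k)^k$.

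In the Gaussian case put $h=P(g)$. Then
$$
\bigl((\det DP)(g)\bigr)^2\Delta_g=\Delta_h\le\prod_i|\nabla h_i|^2,
$$
and $\E|\nabla h_i|^2\le dd_*$ by the Hermite expansion. Since $\|\cdot\|_0$ is multiplicative and does not exceed $\|\cdot\|_1$, we get $\|(\det DP)(g)\|_0^2\|\Delta_g\|_0\le(dd_*)^k$. It remains to apply Theorem \ref{t-CW}.
\end{proof}

It is proved in \cite{KZ2} that $\mu(g\in A)\le C(k,d,\eta)\lambda(A)^{1/(k(d-1)+1)}$ if $\sigma_{g_i}=1$ and $\det\Sigma(g)\ge\eta$. Hence the assumption $\det\Sigma(g)\ge\eta$ of Theorem C implies $\theta(g)\ge c(k,d,\eta)$.

\section{Optimal exponents}

The first two examples show that Theorems \ref{t-scalar} and \ref{t-vector} are sharp.

\begin{example}
Let $\mu=e^{-x}dx$ on $[0,\infty)$, $g=x^d$, and $f=g+t$, $t>0$. The total variation distance is at least $\mu(g<t)=1-\exp(-t^{1/d})$, while $\sigma_g^2=(2d)!-(d!)^2\ge(d/e)^{2d}$. Letting $t\to0$, we see that the exponent $1/d$ is optimal and that the constant in Theorem A is at least $d/e$.
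\end{example}

\begin{example}
Let $\mu$ be uniform on $[0,1]^k$, $k\ge2$, let $0<t\le s\le1$, and let
$$
g=(x_2+sx_1^{m+1},x_2,\dots,x_k),\qquad f=g+te_1.
$$
Then $\delta(f,g)$ is comparable to $t$, and $\theta(g)$ is comparable to $s$ by the formula for $V(Ag)$. We always have $f_1-f_2\ge t$, while $\mu(g_1-g_2<t)=(t/s)^{1/(m+1)}$. So, for given $k$ and $m$, Theorem \ref{t-vector} is sharp both in $\delta(f,g)$ and in $\theta(g)$.
\end{example}

From now on $k,d\ge2$ and $m=k(d-1)$. The next example is obtained by adding linear terms to a monomial mapping used in \cite{KZ2} for small-ball estimates.

\begin{example}\label{ex3}
Let $\mu$ be uniform on $[0,1]^k$ and let
$$
g_i=x_i+x_1^{d-1}x_{i+1}\quad(1\le i<k),\qquad g_k=x_1^d,\qquad f=g+te_k.
$$
Since $\det Dg=\pm d\,x_1^m$, the measure $\mu\circ g^{-1}$ is absolutely continuous. We claim that
$$
\TV\ge(t/(3d))^{1/m}\quad\text{for small }t>0.
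$$
Suppose that $g(x)=f(z)$, where $x,z\in[0,1]^k$ and $x_1\le s\le1/(2kd)$. Put $h=x-z$. Then $0<t=x_1^d-z_1^d\le ds^{d-1}h_1$ and
$$
h_i+x_1^{d-1}h_{i+1}+(x_1^{d-1}-z_1^{d-1})z_{i+1}=0,\qquad i<k.
$$
The last summand lies in $[0,dh_1]$. Therefore $h_1\le s^{d-1}|h_2|$, and $|h_i|\le s^{d-1}|h_{i+1}|+dh_1$ for $1<i<k$. As $|h_k|\le1$, we get $h_1\le s^{(k-1)(d-1)}+kds\,h_1$, and so $t\le2ds^m$. Thus, for $t=3ds^m$, the set $A=g([0,s]\times[0,1]^{k-1})$ satisfies $\mu(f\in A)=0$ and $\mu(g\in A)\ge s$.
\end{example}

We turn to the matching upper bound. Write points of $\R^k$ as $x=(x_1,y)$, $y\in\R^{k-1}$. The main case is that of a mapping $g\colon\R^k\to\R^k$ of degree at most $d$ with
\begin{equation}\label{monic}
J:=\det Dg=x_1^m+\sum_{j=2}^ma_j(y)x_1^{m-j},\qquad[a_j]\le\tau^j.
\end{equation}
Note that $\deg a_j\le j$. We will show that, for small $\tau$, the field $v_t$ obeys a better bound in the direction normal to the hyperplane $x_1=0$.

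For $k=2$, we call a pair $P,Q\in\Pol_d(\R^2)$ {\it normalized} if
$$
P=x_1^d/d+p,\qquad Q=x_1^{d-1}y+q(x_1)+\tilde q,
$$
where $p,q,\tilde q$ contain none of the monomials $1$, $x_1^d$, $x_1^{d-1}y$, and $\tilde q$ is divisible by $y$. The following lemma uses the weighted leading forms familiar from the plane Jacobian problem (see \cite{Abh}).

\begin{lemma}\label{l-class}
If a normalized pair has Jacobian $x_1^{2d-2}$, then $p=\tilde q=0$.
\end{lemma}

\begin{proof}
The homogeneous parts $P_d,Q_d$ of degree $d$ also have Jacobian $x_1^{2d-2}$. By Euler's identity, the Wronskian of $P_d(1,y)$ and $Q_d(1,y)$ is a nonzero constant. Their span has a basis with degrees $i<j$, whose Wronskian has degree $i+j-1$. So both polynomials are affine, that is, $P_d=x_1^d/d$ and $Q_d=x_1^{d-1}y$.

Suppose that $P$ contains a monomial $x_1^iy^j$ with $j\ge1$, or $Q$ contains one with $j\ge2$. Let $\beta$ be the least of the numbers $(d-i)/j$ for such monomials of $P$ and $(d-1-i)/(j-1)$ for such monomials of $Q$. All of them have $i+j<d$, so $\beta>1$. Give $x_1$ weight $1$ and $y$ weight $\beta$. The leading parts of $P$ and $Q$ have weights $d$ and $d-1+\beta$, and their Jacobian is again $x_1^{2d-2}$.

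Let $a$ and $b$ be the degrees of these leading parts in $y$. Then $b\ge1$, $a\beta\le d$, and $a+b\ge2$ by the choice of $\beta$. The term of their Jacobian containing $y^{a+b-1}$ must vanish, and its coefficient is a nonzero multiple of $db-a(d-1+\beta)$. Thus $d(b-a)=a(\beta-1)$. This forces $a\ge1$ and
$$
0<b-a<a\beta/d\le1,
$$
which is impossible for integers.

Hence $P=P(x_1)$ and $Q=q_1(x_1)y+q(x_1)$. The polynomials $P'$ and $q_1$ are monic of degree $d-1$ and their product is $x_1^{2d-2}$. So both equal $x_1^{d-1}$.
\end{proof}

\begin{lemma}\label{l-rigid}
Let $k=2$ or $d=2$. There are $C,L$ such that, if $g$ satisfies {\rm(\ref{monic})} and $[g_i]\le M$, $M\ge1$, then every entry $W_1$ of the first row of $\adj Dg$ satisfies $[W_1(0,\cdot)]\le CM^L\tau$.
\end{lemma}

\begin{proof}
It suffices to obtain the bound $C(M)\tau$. Indeed, the least admissible $C(M)$ is a nondecreasing semialgebraic function of $M$, so it has polynomial growth. We let the constants depend on $M$, and we can assume that $\tau$ is positive and small.

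{\it The case $d=2$.} Let $W$ be the column of $\adj Dg$ with first entry $W_1$. On the set $\{J\ne0\}$ put $v=W/J$, so that $Dg\,v$ is a constant vector. Differentiating, we get $D^2g(v,\cdot)=-Dg\,Dv$. Since $Dg$ is affine, $Dg(x+tv(x))=Dg(x)(I-tDv(x))$. We take determinants and compare the coefficients of $t^2$:
$$
D^2J(v,v)=J\bigl((\tr Dv)^2-\tr((Dv)^2)\bigr).
$$
Here $Dv=J^{-1}DW-J^{-2}W(\nabla J)^*$, and $\tr DW=0$ by the Piola identity. This gives the polynomial identity
\begin{equation}\label{quad}
D^2J(W,W)=2\langle\nabla J,(DW)W\rangle-J\tr((DW)^2).
\end{equation}

Consider the points $(s,y)$ with $s=C_1\tau\le1$ and $|y|\le1$. If $C_1$ is large, then $\partial_1^2J\ge s^{m-2}$ at these points. Every derivative of $J$ of order at most two with $i$ differentiations in $x_1$ is $O(s^{m-i})$ there. Let $a:=\max_{|y|\le1}|W_1(s,y)|$. By Markov's inequality, $|\partial_jW_1(s,y)|\le Ca$ for $j\ge2$. So the first coordinate $\sum_jW_j\partial_jW_1$ of $(DW)W$ is $O(a)$. Now (\ref{quad}) yields
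$$
s^{m-2}a^2\le C(s^{m-1}a+s^m).
$$
Hence $a\le Cs$, and $[W_1(0,\cdot)]\le C\tau$.

{\it The case $k=2$.} We have to show that the coefficients of $y^j$, $j\ge1$, in $g_1,g_2$ are $O(\tau)$. The matrix of the coefficients of $x_1^d$ and $x_1^{d-1}y$ in $g_1,g_2$ has determinant $1/d$. So, after subtracting constants and applying a bounded linear map of determinant one, we can assume that $g=(P,Q)$ is normalized and $[p]+[q]+[\tilde q]\le M_1$, where $M_1=M_1(M)\ge1$.

By Lemma \ref{l-class} and compactness, there is $\kappa\in(0,1/2)$ such that, for all normalized pairs,
\begin{equation}\label{gap}
[q]\le M_1,\quad[p]+[\tilde q]\le M_1,\quad[J-x_1^m]\le\kappa\quad\Longrightarrow\quad[p]+[\tilde q]<1.
\end{equation}
Let $\tau\le\kappa$ and $s_0:=(\tau/\kappa)^{1/(d-1)}$. For $s\in[s_0,1]$ consider the pair
$$
P^s:=s^{-d}P(sx_1,s^{2-d}y),\qquad Q^s:=s^{-1}Q(sx_1,s^{2-d}y).
$$
It is normalized, and $[q^s]\le[q]$ because $q(0)=0$. Its Jacobian $J^s=s^{-m}J(sx_1,s^{2-d}y)$ satisfies
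$$
[J^s-x_1^m]\le\sum_{j\ge2}(\tau s^{1-d})^j\le\kappa.
$$
By (\ref{gap}), the continuous function $s\mapsto[p^s]+[\tilde q^s]$ is less than $1$ at $s=1$ and never equals $1$. So it is less than $1$ at $s=s_0$. In passing from $(P,Q)$ to $(P^s,Q^s)$, the coefficients of $y^j$, $j\ge1$, are multiplied by at least $s^{1-d}$. Therefore their absolute values in $P,Q$ are at most $s_0^{d-1}=\tau/\kappa$.
\end{proof}

\begin{lemma}\label{l-sharp}
Let $k=2$ or $d=2$, let $\deg g_i\le d$ and $\deg f_i\le r$. Under conditions {\rm(\ref{local})} one has $T_K(f,g)\le C\theta^{-L}\delta^{1/m}$, where $L$ does not depend on $n$.
\end{lemma}

\begin{proof}
We can assume that $\theta,\delta\le1$.

{\it Step 1: reduction to $n=k$.} Let $\omega\ne0$ be a closed $k$-form on $\R^n$ with coefficients in $\Pol_m(\R^n)$. Its highest homogeneous part $\omega'$, with coefficients of degree $j$, is closed. By Cartan's formula, ${\rm d}(\iota_x\omega')=(j+k)\omega'$, where $\iota_x$ is the contraction with the radial field. Hence $\omega'_x(x,u_2,\dots,u_k)\ne0$ for some vectors $x,u_2,\dots,u_k$. Let $\Pi$ be their span. The restriction of $\omega$ to any plane $z+\Pi$ has the nonzero highest part $\omega'|_\Pi$. So the norms of these restrictions, taken on the unit balls of $z+\Pi$ centered at $z$, have a positive lower bound for $z\in\Pi^\perp\cap B$.

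Half of this bound is valid, with the same $\Pi$, for all forms close to $\omega$. By compactness of the set of closed forms of norm one, $\Pi$ can always be chosen so that the bound is $c\|\omega\|$. We apply this to $\omega_g$. By Fubini's theorem, $T_K(f,g)$ is at most the integral over $z$ of the corresponding quantities for the sections $K\cap(z+\Pi)$. After division of $f,g$ by a constant, these sections satisfy (\ref{local}) with $C\delta$ and $c\theta$. So we assume that $n=k$ and write $J=\det Dg$, $\|J\|\ge\theta$.

{\it Step 2: the leading part of $J$ is small.} Let $J_m$ be the homogeneous part of $J$ of degree $m$. There is $c_1>0$ such that $\|J_m\|\le c_1\|J\|$ implies $|\partial_e^jJ|\ge c_1\|J\|$ on $B$ for some unit vector $e$ and some $0\le j\le m-1$. Indeed, a limit of counterexamples of norm one would be a nonzero polynomial of some degree $j\le m-1$, and such a polynomial has a nonzero constant directional derivative of order $j$.

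In this case Theorem \ref{t-pol} gives $\lambda(x\in B\colon|J|\le\varepsilon)\le C(\varepsilon/\theta)^{1/(m-1)}$. The lemma follows from (\ref{cut}) with $\varepsilon=\theta(\delta/\theta)^{(m-1)/m}$.

{\it Step 3: $\|J_m\|>c_1\|J\|$.} Rotate the coordinates so that the coefficient of $x_1^m$ in $J$ is $\pm\|J_m\|$, and divide $f_1,g_1$ by this coefficient. Then $J=x_1^m+a_1(y)x_1^{m-1}+\dots$ and $[J]\le C$. Next replace $x_1$ by $x_1-a_1(y)/m$, which is an affine volume-preserving change. We arrive at (\ref{monic}) with
$$
\tau:=\max_j[a_j]^{1/j}\le C,\qquad[g_i]\le C/\theta,\qquad[f_i-g_i]\le C\delta/\theta,
$$
and $K\subset RB$, where $1\le R\le C$. Let $U_t:=(\adj A_t)(f-g)$. By Lemma \ref{l-rigid} there is $M=C\theta^{-L}\ge1$ such that on $RB$
\begin{equation}\label{U}
|\det A_t-J|\le M\delta,\quad|U_t|\le M\delta,\quad|U_{t,1}|\le M\delta(|x_1|+\tau+\delta).
\end{equation}
Put $\eta:=(2M\delta)^{1/m}$. It suffices to prove that $T_K(f,g)\le C\eta$. We can assume that $\eta\le1$, and then $\delta\le\eta$.

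Let $z_1(y),\dots,z_m(y)$ be the complex roots of $J(\cdot,y)$, and let
$$
\zeta(y):=\max_i|z_i(y)|,\quad\xi(x):=\min_i|x_1-z_i(y)|,\quad w(y):=1+\Bigl(\frac{\tau}{\zeta(y)}\Bigr)^{1/m},
$$
where $\tau/\zeta:=0$ if $\tau=0$. For $|y|\le R$ we have $c|a_j(y)|^{1/j}\le\zeta(y)\le C_2\tau$. If $\tau>0$, we apply (\ref{remez}) to a polynomial $a_j$ with $[a_j]=\tau^j$ and get $\lambda(|y|\le R\colon\tau/\zeta>s)\le C/s$. Since $m\ge2$, it follows that
\begin{equation}\label{w}
\int_{|y|\le R}w(y)\,dy\le C.
\end{equation}

Set $G:=\{x\in K\colon\xi(x)>\eta w(y)\}$. By (\ref{w}), $\lambda(K\setminus G)\le C\eta$. The inequality defining $G$ is semialgebraic in $x$, $\eta$, and the coefficients of $J$, and $K$ is convex. So lines meet $G$ in a bounded number of intervals. On $G$ we have $|J|\ge\xi^m\ge\eta^m=2M\delta$. Hence $|\det A_t|\ge|J|/2$ and, by (\ref{U}),
\begin{equation}\label{v}
|v_t|\le\frac{\eta^m}{|J|},\qquad|v_{t,1}|\le\frac{\eta^m(|x_1|+\tau+\delta)}{|J|}.
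\end{equation}
The roots sum to zero, so $\max_i|x_1-z_i|\ge|x_1|$, and consequently $\max_i|x_1-z_i|\ge\zeta/2$. Thus on $G$
\begin{equation}\label{J}
|J|\ge\tfrac13(|x_1|+\zeta)(\eta w)^{m-1}.
\end{equation}
Since $\delta\le\eta\le\xi\le|x_1|+\zeta$ on $G$, inequalities (\ref{v}) and (\ref{J}) give
$$
|v_{t,1}|\le3\eta w^{1-m}(2+\tau/\zeta)\le6\eta w(y).
$$
By (\ref{w}), the integral of this majorant over $|y|\le R$ is at most $C\eta$.

The other coordinates of $v_t$ will be bounded by a function of $x_1$ alone. If $|x_1|\ge2C_2\tau$, then $\xi\ge\max(|x_1|/2,\eta)$ on $G$, so
$$
|v_t|\le\min\bigl(1,(2\eta/|x_1|)^m\bigr).
$$
If $|x_1|<2C_2\tau$, we use (\ref{J}) together with $|x_1|+\zeta\ge|x_1|^{1/m}\zeta^{1-1/m}$ and $w^{m-1}\ge(\tau/\zeta)^{1-1/m}$. This gives
$$
|v_t|\le3\eta\,|x_1|^{-1/m}\tau^{1/m-1}.
$$
As $m\ge2$, the integrals of these two majorants over the corresponding ranges of $x_1$ are at most $C\eta$. Lemma \ref{l-field} now yields $T_K(f,g)\le C\eta$.
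\end{proof}

Combining Lemmas \ref{l-sharp} and \ref{l-transfer} with Example \ref{ex3}, we obtain the last main result.

\begin{theorem}\label{t-sharp}
Let $\min(k,d)=2$ and $r\ge d$. There are $C$ and $L$, depending only on $k$ and $r$, with the following property. For every log-concave measure $\mu$ on $\R^n$, every nondegenerate mapping $g\colon\R^n\to\R^k$ of degree at most $d$, and every mapping $f\colon\R^n\to\R^k$ of degree at most $r$,
$$
\TV\le C\theta(g)^{-L}\delta(f,g)^{1/(k(d-1))}.
$$
The exponent $1/(k(d-1))$ cannot be increased, even if $f-g$ is constant and $C$ is allowed to depend on $\mu$ and $g$.
\end{theorem}

The restriction $\min(k,d)=2$ was used only in Lemma \ref{l-rigid}. We do not know whether that lemma holds for $k,d\ge3$.

We end with the infinite-dimensional case. A Radon probability measure $\mu$ on a locally convex space is log-concave if all its finite-dimensional continuous linear images are log-concave. As in \cite{Kos}, let $\Pol^d(\mu)$ be the $L^2(\mu)$-closure of the polynomials of degree at most $d$ in finitely many continuous linear functionals.

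\begin{corollary}
Theorems {\rm\ref{t-vector}}, {\rm\ref{t-scalar}}, and {\rm\ref{t-sharp}} hold, with the same constants, for log-concave measures on locally convex spaces, if polynomials of degree at most $j$ are replaced by elements of $\Pol^j(\mu)$.
\end{corollary}

\begin{proof}
Approximate the components of $f$ and $g$ in $L^2(\mu)$ by polynomials of the respective degrees in finitely many functionals. By Theorem \ref{t-CW} they converge in every $L^q(\mu)$, $q<\infty$, so all moments converge. The right-hand sides of the estimates therefore converge, and so does $\E(\varphi(f)-\varphi(g))$ for every $\varphi\in C_0^\infty(\R^k)$.
\end{proof}

\end{document}
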